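\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
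\DeclareMathOperator{\dist}{dist}

\title{Unitary friezes over rings of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunawan and Schiffler proved that positive integral friezes of affine type $\At_{p,q}$ are unitary, and asked what happens over other integral domains. We replace positivity by a weaker non-degeneracy condition on traces and determine all rings of algebraic numbers over which their theorem holds. Apart from fields, these are $\ZZ$ and the imaginary quadratic orders of discriminant less than $-20$. On any given unpunctured surface, non-degenerate friezes are unitary over all but finitely many imaginary quadratic orders, but no such order works for all surfaces.

We also prove that a non-zero complex frieze on an unpunctured surface is real if its values lie in the first quadrant. This answers a question of Gunawan and Schiffler on friezes over the Gaussian integers.
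\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect 1}

Let $\Sigma$ be a marked surface without punctures and let $\cala(\Sigma)$ be its cluster algebra with trivial coefficients. The disk gives type $\mathbb{A}$, and the annulus with $p$ and $q$ marked points on its two boundary components gives type $\At_{p,q}$. In the terminology of Gunawan and Schiffler \cite{GS}, a \emph{frieze} with values in an integral domain $R$ is a ring homomorphism $\calf\colon\cala(\Sigma)\to R$. It is \emph{non-zero} if it vanishes on no cluster variable, and \emph{unitary} if it sends all variables of some cluster to units.

Positive integral friezes are unitary on the disk \cite{ConCox}, on the annulus \cite[Theorem B]{GS}, on the pair of pants \cite{CFGT}, and, by the work of Felikson and Tumarkin \cite{FT}, on every unpunctured surface. Gunawan and Schiffler asked whether unitarity in types $\mathbb{A}$ and $\At$ survives when $\ZZ$ is replaced by another ring, and they observed that it fails over $\ZZ[i]$.

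Over a general ring one needs a substitute for positivity. A non-zero frieze assigns a \emph{trace} $k_\alpha$ to each non-contractible simple closed curve $\alpha$ in $\Sigma$. In type $\At$ there is only one such curve, and its trace is the growth coefficient of \cite{BFPT}. We call a non-zero frieze \emph{non-degenerate} if no trace has the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. Positive friezes are non-degenerate, since their traces are greater than $2$. Our first theorem settles the question in type $\At$ for all rings of algebraic numbers. We leave out fields, over which every non-zero frieze is unitary.

\begin{theoremA}\label{thm A}
Let $R$ be a subring of $\overline{\QQ}$ that is not a field. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $p,q\ge1$, every non-degenerate frieze of type $\At_{p,q}$ with values in $R$ is unitary.
\item[(b)] $R=\ZZ$, or $R$ is an imaginary quadratic order of discriminant $D<-20$.
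\end{enumerate}
Over the rings in \textup{(b)}, a non-zero frieze of type $\At_{p,q}$ is unitary if and only if its trace is different from $0,\pm1,\pm2$.
\end{theoremA}

The closest earlier result is in type $\mathbb{A}$. Cuntz, Holm and Pagano \cite{CHP} showed that all non-zero frieze patterns over the ring of integers of an imaginary quadratic field have entries in $\ZZ$, unless $D=-3,-4,-7,-8,-11$. The discriminants $-15,-16,-19,-20$ are exceptional in affine type, although they are not in type $\mathbb{A}$.

Our second theorem treats all unpunctured surfaces.

\begin{theoremA}\label{thm B}
Let $R$ be an imaginary quadratic order of discriminant $D$.
\begin{enumerate}
\item Let $\Sigma$ have genus $g$, $b$ boundary components and any number of marked points. If $|D|\ge 2^{12}(g+b)^2$, then a non-zero frieze $\cala(\Sigma)\to R$ is unitary if and only if it is non-degenerate.
\item Some unpunctured surface carries a non-degenerate frieze with values in $R$ that is not unitary. If $R=\ZZ[\sqrt{-N}]$ with $N$ an odd prime, there is such a surface with $g+b\le|D|$.
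\end{enumerate}
\end{theoremA}

Thus the bound in (1) has to grow at least linearly with $g+b$. We do not determine its exact order of growth.

Gunawan and Schiffler also asked whether a frieze over $\ZZ[i]$ can be non-unitary when all its entries have non-negative real and imaginary parts \cite[Section 4.2]{GS}. We show that it cannot, with no restriction on the surface or the discriminant.

\begin{theoremA}\label{thm C}
Let $\Sigma$ be an unpunctured surface and let $\calf\colon\cala(\Sigma)\to\CC$ be a non-zero frieze whose values on the cluster variables have non-negative real and imaginary parts. Then these values are real. If they lie in an imaginary quadratic order, then $\calf$ is unitary.
\end{theoremA}

As in \cite{MOT,SSZ,FT}, we view a frieze as a configuration of points in a Farey graph. For the quadratic orders in Theorem \ref{thm A} this graph is disconnected, and the main difficulty is to show that all boundary components of $\Sigma$ land in the same connected component. The key step is Lemma \ref{lem separation}, which separates any two components by a round annulus as soon as $D<-20$.

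Section \ref{sect 2} introduces the monodromy and the traces of a frieze, and Section \ref{sect 3} contains the results on Farey graphs. Theorems \ref{thm A}, \ref{thm B} and \ref{thm C} are proved in Sections \ref{sect 4}, \ref{sect 5} and \ref{sect 6}, respectively.

\section{Friezes}\label{sect 2}

Without positivity, friezes have mostly been studied in finite type, see \cite{F} for non-zero integers, \cite{CH,CHP} for subsets of $\CC$, and \cite{BFTWZ} for unitarity over $\ZZ[\sqrt2]$. Conditions on the traces of simple closed curves similar to ours appear in Whang's work on integral points of character varieties \cite{W}.

\subsection{Definition}
Throughout, $\Sigma$ is a compact connected oriented surface with non-empty boundary. Its marked points lie on the boundary, with at least one on each component. All rings of values are subrings of $\CC$.

The cluster variables of $\cala(\Sigma)$ correspond to the arcs of $\Sigma$ and the clusters to the triangulations \cite{FST}. An \emph{edge} is an arc or a boundary segment. A \emph{Ptolemy function} assigns a non-zero complex number $\calf(e)$ to each edge $e$, such that
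\[\calf(e)\calf(e')=\calf(a_1)\calf(a_3)+\calf(a_2)\calf(a_4)\]
whenever $e,e'$ are the diagonals of a quadrilateral with consecutive sides $a_1,\dots,a_4$. The non-zero friezes with values in $R$ are the $R$-valued Ptolemy functions that equal $1$ on the boundary segments.

We use the fact that $\cala(\Sigma)$ equals its upper cluster algebra, that is, it contains every rational function that is an integer Laurent polynomial in each cluster. This is proved in \cite{Mu} for surfaces with at least two marked points and in \cite{CLS} for one marked point.

\subsection{Monodromy and traces}
Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, and let $\widetilde T$ denote the lift of a triangulation $T$. A lifted edge is determined by its endpoints $P,Q$, and we write $\calf(PQ)$ for its value. The following construction is standard.

\begin{lemma}\label{lem vectors}
Let $\calf$ be a Ptolemy function. There are vectors $v_P\in\CC^2$, indexed by the marked points of $\widetilde\Sigma$, and a homomorphism $\rho\colon\pi_1(\Sigma)\to\PSL_2(\CC)$ such that
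\[v_{\sigma P}=\pm\rho(\sigma)v_P\qquad\text{and}\qquad\calf(PQ)=\pm\det(v_P,v_Q)\]
for all $\sigma\in\pi_1(\Sigma)$ and all lifted edges $PQ$. If $\calf$ is a non-zero frieze with values in $R$, then the $v_P$ and the $\rho(\sigma)$ can be chosen with entries in $R$.
\end{lemma}

\begin{proof}
Choose a linear order on the marked points of $\widetilde\Sigma$ compatible with their cyclic order. The dual graph of $\widetilde T$ is a tree. Hence we can solve the equations $\det(v_P,v_Q)=\calf(PQ)$, for the edges of $\widetilde T$ with $P<Q$, one triangle at a time. The solution is unique up to $\SL_2(\CC)$. The Pl\"ucker relation has the same form as the Ptolemy relation, so the equations persist under flips and hold for all lifted edges.

A deck transformation $\sigma$ preserves the cyclic order. Therefore $P\mapsto v_{\sigma P}$ becomes another solution after a change of sign on an initial segment of the linear order. By uniqueness this defines $\rho(\sigma)$.

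Now apply the same construction with the cluster variables themselves as values, assigning the standard basis to the ends of one lifted boundary segment. The coordinates of the $v_P$ do not depend on $T$, and they are Laurent polynomials in the cluster of $T$. So they lie in $\cala(\Sigma)$, and so do the entries of $\rho(\sigma)$. Applying $\calf$ gives the last statement.
\end{proof}

Let $\alpha$ be a non-contractible simple closed curve. A positive Ptolemy function consists of the lambda lengths of a hyperbolic structure with holonomy $\rho$, see \cite{FoT}. As there are no punctures, it satisfies $|\tr\rho(\alpha)|>2$. In general $\pm\tr\rho(\alpha)$ is a Laurent polynomial in the values of $\calf$ on the edges of a triangulation. We define the \emph{trace} $k_\alpha$ by choosing the sign that is positive for positive $\calf$.

\begin{definition}
A non-zero frieze is \emph{non-degenerate} if, for every non-contractible simple closed curve $\alpha$, the eigenvalues of $\rho(\alpha)$ are not roots of unity.
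\end{definition}

Over $\ZZ$ or an imaginary quadratic order, this means that $k_\alpha\notin\{0,\pm1,\pm2\}$. Equivalently, every $\rho(\alpha)$ is a loxodromic M\"obius transformation.

In Section \ref{sect 6} we need two instances of the skein relations \cite{MW}. If an arc crosses $\alpha$ exactly once and $\gamma_n$, $n\in\ZZ$, are its images under the powers of the Dehn twist along $\alpha$, then
\begin{equation}\label{eq twist}
\calf(\gamma_{n-1})+\calf(\gamma_{n+1})=k_\alpha\,\calf(\gamma_n).
\end{equation}
Suppose next that a digon with sides $a,a'$ bounds an annulus together with $\alpha$. Let $e,e'$ be the loops around this annulus based at the two vertices of the digon. Then, as in \cite{CS},
\begin{equation}\label{eq digon}
\calf(e)\calf(e')=\calf(a)^2+k_\alpha\,\calf(a)\calf(a')+\calf(a')^2.
\end{equation}
Both are identities of Laurent polynomials, so they hold for all Ptolemy functions.

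\subsection{Example}\label{sect 2.3}
The universal cover of the annulus of type $\At_{p,q}$ is a strip. Number the marked points on each side from left to right, and let $m(i,j)$ be the value of the bridging arc from the $i$-th upper point to the $j$-th lower point. Then $m(i+p,j+q)=m(i,j)$, and a frieze satisfies
\begin{equation}\label{eq mesh}
m(i+1,j)\,m(i,j+1)=m(i,j)\,m(i+1,j+1)+1.
\end{equation}

\begin{example}\label{ex degenerate}
Let $R$ be any imaginary quadratic order and let $t\in R$ with $|\im t|>1$. Then $m(i,j)=(-1)^i(t+i-j)$ defines a non-zero frieze of type $\At_{2,2}$, whose peripheral arcs have values $\pm2$. No bridging arc has a unit value, so the frieze is not unitary. Its trace is $2$. Hence non-degeneracy cannot be omitted from Theorem \ref{thm A} for any imaginary quadratic order.
\end{example}

\section{Farey graphs}\label{sect 3}

In this section $R$ is $\ZZ$ or an imaginary quadratic order of discriminant $D<-20$. In particular $0,\pm1$ are the only elements of $R$ of absolute value less than $2$.

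\subsection{Definition}
The vertices of the \emph{Farey graph} $\calg$ are the vectors $(a,d)\in R^2$ with $aR+dR=R$, up to sign. Two vertices are adjacent if their determinant is $\pm1$, see \cite{SSZ}. We identify $\pm(a,d)$ with the point $a/d\in\PP^1(\CC)$. The group $\SL_2(R)$ acts transitively on the vertices and on the oriented edges, and the set of neighbors of $\infty$ is $R$.

For a non-zero frieze with values in $R$, the $v_P$ are vertices of $\calg$. An edge $PQ$ has a unit value exactly when $v_P$ and $v_Q$ are adjacent. In particular, each boundary component of $\widetilde\Sigma$ is mapped into a single connected component of $\calg$.

A path $w_0,\dots,w_r$ in $\calg$ can be represented by vectors with $\det(w_j,w_{j+1})=1$. Then
\begin{equation}\label{eq path}
w_{j-1}+w_{j+1}=c_jw_j,\qquad\text{where } c_j=\det(w_{j-1},w_{j+1}),
\end{equation}
and $|c_j|\ge2$ unless the vertices $w_{j-1},w_{j+1}$ are equal or adjacent.

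A \emph{sheet} is an image under $\SL_2(R)$ of the classical Farey graph on $\PP^1(\QQ)$. The sheets lie on the circles of the Schmidt arrangement studied by Stange \cite{St}. The growth argument in the next proof goes back to Cohn \cite{Cohn} and was used for friezes in \cite{CH,CHP}.

\begin{lemma}\label{lem tree}
Let $\calc$ be a connected component of $\calg$. The incidence graph $\calt$ between the vertices of $\calc$ and the sheets in $\calc$ is a tree.
\end{lemma}

\begin{proof}
Suppose that $w_0,\dots,w_r$ is a cycle without chords, with $r\ge3$. Put $y_j=|\det(w_0,w_j)|$. Then $y_0=0$, $y_1=1$, and (\ref{eq path}) gives $y_{j-1}+y_{j+1}\ge2y_j$. Thus $y_r\ge r$, although $w_r$ is adjacent to $w_0$. So every cycle of length at least four has a chord.

The stabilizer of the oriented edge $(\infty,0)$ in $\SL_2(R)$ is $\{\pm1\}$, so each edge lies in exactly one sheet. The common neighbors of $\infty$ and $0$ are $\pm1$, so each triangle lies in a sheet. Splitting along chords, we see that each cycle lies in a sheet. Therefore the sheets are the maximal $2$-connected subgraphs of $\calg$, and the lemma follows.
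\end{proof}

\subsection{Separation of components}
In this subsection $R\ne\ZZ$. We put
\[H=\sqrt{|D|}/2,\qquad h=4/7,\qquad\kappa=3H/7.\]
The imaginary parts of the elements of $R$ form the group $H\ZZ$. Since $|D|\ge23$, we have $H>7/3>h+1/h$ and $\kappa>1$.

\begin{lemma}\label{lem near}
Every vertex $z\ne\infty$ in the component $\calc_\infty$ of $\infty$ satisfies $\dist(z,R)\le h$.
\end{lemma}

\begin{proof}
Applying (\ref{eq path}) to a shortest path from $\infty$ to $z$ expresses $z$ as a continued fraction. Thus $z=a+x$, where $a\in R$ and $x$ is obtained from $0$ by finitely many maps $x\mapsto x'=-1/(c+x)$ with $c\in R$, $|c|\ge2$.

These maps preserve the set defined by $|x|<1$ and $|\im x|\le h$. Indeed, $|c+x|>1$ gives $|x'|<1$. If $c$ is real, then $|\im x'|=|x'|^2|\im x|\le h$. If not, then $|c+x|\ge H-h>1/h$ and so $|x'|<h$. We conclude that
\begin{equation}\label{eq strip}
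\dist(\im z,H\ZZ)\le h\qquad\text{for all } z\in\calc_\infty\setminus\{\infty\}.
\end{equation}

The component $\calc_\infty$ is invariant under translation by $R$ and under $z\mapsto-1/z$. So we may assume that $z=\xi+i\eta\ne0$ with $|\xi|\le1/2$ and $|\eta|\le h$, and we may apply (\ref{eq strip}) to $-1/z$. If $|\im(1/z)|\ge H-h$, then $|z|<h$. Otherwise $|\im(1/z)|\le h$, which gives
\[|\eta|\le h(\xi^2+\eta^2)\le h/4+h^2|\eta|.\]
Hence $|\eta|\le7/33$ and $|z|^2\le1/4+(7/33)^2<h^2$.
\end{proof}

\begin{lemma}\label{lem separation}
Let $\calc\ne\calc'$ be connected components of $\calg$. There is a M\"obius transformation that maps $\calc$ into $\{|w|\ge\kappa\}\cup\{\infty\}$ and $\calc'$ into $\{|w|\le1/\kappa\}$.
\end{lemma}

\begin{proof}
Choose $u\in\calc$ and $u'\in\calc'$ such that $d=\det(u,u')$ has minimal absolute value. We may assume that $u=\infty$ and $u'=z=a/d$. Each $n\in R$ is a vertex of $\calc$, and its determinant with $u'$ has absolute value $|d|\,|z-n|$. So $\dist(z,R)\ge1$ by minimality.

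Let $r$ be the distance from $z$ to $\calc\setminus\{\infty\}$. We claim that $|d|\,r\ge\kappa$. Lemma \ref{lem near} gives $r\ge3/7$, which proves the claim if $|d|\ge H$. If $|d|<H$, then $d\in\ZZ$ and $\im z\in(H/d)\ZZ$. Moreover $\im z\notin H\ZZ$, since otherwise $\dist(z,R)\le1/2$. Now (\ref{eq strip}) gives $r\ge H/|d|-h$, so that $|d|\,r\ge H-hH=\kappa$.

Thus the map $w(\zeta)=d(\zeta-z)$ satisfies $|w|\ge\kappa$ on $\calc$. Choose $M\in\SL_2(R)$ with $M(z)=\infty$ and put $z'=M(\infty)$. The claim, with the roles of $\calc$ and $\calc'$ exchanged, says that $|d|\,|M(\zeta)-z'|\ge\kappa$ for $\zeta\in\calc'$. The lower left entry of $M$ is $\pm d$, so $M(\zeta)-z'=-1/(d^2(\zeta-z))$. Hence $|w|\le1/\kappa$ on $\calc'$.
\end{proof}

\subsection{A criterion for unitarity}
The proof of the following criterion uses tracks in the sense of Dunwoody \cite{Du}.

\begin{proposition}\label{prop criterion}
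A non-zero frieze $\calf\colon\cala(\Sigma)\to R$ is unitary if and only if it is non-degenerate and all $v_P$ lie in one connected component of $\calg$.
\end{proposition}

\begin{proof}
Suppose that $\calf$ takes the values $\pm1$ on a triangulation $T$. Then the triangles of $\widetilde T$ are mapped to triangles of a single sheet. Adjacent triangles have different images, because $\calf$ is non-zero. So $\widetilde T$ embeds in the classical Farey tessellation. Hence $|\calf|$ is a positive Ptolemy function whose monodromy is conjugate to $\rho$, and $\calf$ is non-degenerate.

Conversely, let $\calf$ be non-degenerate, with all $v_P$ in the component $\calc$.

\smallskip
\emph{Step 1. All $v_P$ lie in one sheet.}
The group $\pi_1(\Sigma)$ acts through $\rho$ on the tree $\calt$ of Lemma \ref{lem tree}. Fix a triangulation $T$. On each edge $PQ$ of $\widetilde T$, place one dot for each edge of the path from $v_P$ to $v_Q$ in $\calt$, in the same order, and label the dot by that edge of $\calt$. In a triangle of $\widetilde T$, each label that occurs does so on exactly two sides, and equal labels can be joined by disjoint segments.

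Doing this equivariantly, we obtain finitely many disjoint simple curves in $\Sigma$, the \emph{tracks}. A lifted track has a constant label $(u,\Pi)$, where $u$ is a vertex of the sheet $\Pi$. It therefore meets each edge of $\widetilde T$ at most once. In particular, a closed track is not contractible. Its monodromy would fix the vertex $u$ and so have eigenvalues $\pm1$. Hence there are no closed tracks.

A lifted boundary segment $PP'$ carries exactly two dots, labeled $(v_P,\Pi)$ and $(v_{P'},\Pi)$ for some sheet $\Pi$. We say that they belong to $P$ and $P'$, respectively. If the ends of a lifted track belong to $P$ and $Q$, then $v_P$ and $v_Q$ are the same vertex. Sliding the ends to $P$ and $Q$ gives a curve in $\Sigma$ without self-crossings. If $P\ne Q$, this curve is an edge with value $0$, which is impossible. So $P=Q$.

Thus there is exactly one lifted track for each $P$, and it separates $P$ from all other marked points. Let $(v_P,\Pi_P)$ be its label. An edge $PQ$ of $\widetilde T$ meets the tracks of $P$ and $Q$ and no others. So the path from $v_P$ to $v_Q$ in $\calt$ has length two, and $\Pi_P=\Pi_Q$. Hence $\Pi_P$ does not depend on $P$.

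\smallskip
\emph{Step 2. $\calf$ is unitary.}
By Step 1 we may assume that all $v_P$ lie in $\PP^1(\QQ)$ and that $\rho$ has values in $\PSL_2(\ZZ)$. Call an edge a \emph{unit edge} if its value is $\pm1$. Choose $T$ with as many unit arcs as possible, and suppose that it contains another arc. Since $\Sigma$ is connected and the boundary segments are unit edges, some triangle $\Delta$ has both a unit side and a non-unit side.

Map each triangle of $\widetilde T$ homeomorphically onto the ideal triangle in $\HH^2$ spanned by its three points $v_P$. We do this equivariantly and compatibly along the edges. The images of adjacent triangles may overlap. Only finitely many edges of the Farey tessellation meet the interior of such an ideal triangle, and none of them crosses a unit side. Their preimages fit together to finitely many disjoint simple curves in $\Sigma$. Each of these curves is closed or has both ends at marked points.

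We may assume that the unit side of a lift of $\Delta$ is mapped to $(0,\infty)$. The third vertex $z$ is not $\pm1$, and by symmetry we may take $z>0$. Then one of the Farey edges $(0,1)$ and $(\infty,1)$ runs from a vertex of the triangle across the opposite side. So one of our lifted curves starts at a marked point $P$, crosses at least one arc, and ends at a marked point $Q$.

This curve is mapped into a single Farey edge, so it crosses each arc of $\widetilde T$ at most once. Its first and last segments join a vertex to the opposite side. It is therefore the lift of an arc $\gamma\notin T$. Both $v_P$ and $v_Q$ are endpoints of that Farey edge, and $\calf(\gamma)\ne0$. Hence $\gamma$ is a unit arc. It crosses no unit arc of $T$, which contradicts the choice of $T$.
\end{proof}

\section{Friezes of type $\At$}\label{sect 4}

We first construct non-unitary friezes over the rings excluded in Theorem \ref{thm A}, and then prove the theorem.

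\subsection{Bipartite seeds}
Let $p=q\ge2$ and let $x_n$, $n\in\ZZ/2p$, be the cluster of a zigzag triangulation of the annulus. Its exchange relations are
\[x_nx_n'=1+x_{n-1}x_{n+1}.\]
The seed is acyclic, so the $x_n$ and $x_n'$ generate the cluster algebra \cite[Corollary 1.21]{BFZ}. Thus non-zero values of the $x_n$ in $R$ define a frieze with values in $R$ as soon as the values of the $x_n'$ lie in $R$. In this section we use the same letter for a cluster variable and its value.

When one endpoint of an arc slides along the boundary, the resulting \emph{fan} of values satisfies $y_{j-1}+y_{j+1}=c\,y_j$. Here $c$ is the value of the peripheral arc that cuts off the moving endpoint of $y_j$. The fan of bridging arcs at the common endpoint of $x_n$ and $x_{n+1}$ contains the consecutive terms
\begin{equation}\label{eq fan}
x_{n-1}',\quad x_n,\quad x_{n+1},\quad x_{n+2}'.
\end{equation}
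So the arc that cuts off the common endpoint of $x_{n-1}$ and $x_n$ has value
\begin{equation}\label{eq quiddity}
c_n=\frac{x_{n-1}'+x_{n+1}}{x_n}=\frac{1+x_{n-2}x_n+x_{n-1}x_{n+1}}{x_{n-1}x_n}.
\end{equation}
The trace $k$ of the frieze is the trace of the product of the matrices $\left(\begin{smallmatrix}c_n&-1\\1&0\end{smallmatrix}\right)$ for $n=2,4,\dots,2p$. For $p=2$ we obtain
\begin{equation}\label{eq trace}
k+2=c_2c_4=\frac{(1+x_1x_3+x_2x_4)^2}{x_1x_2x_3x_4}.
\end{equation}
For $p=2$ we also grade the cluster algebra by $\deg(x_1,x_2,x_3,x_4)=(1,0,-1,0)$. The exchange relations are homogeneous, and hence so are all cluster variables.

\begin{lemma}\label{lem grading}
Suppose that, in a frieze of type $\At_{2,2}$, the values $x_1,x_3'$ generate a proper ideal of $R$, and so do the values $x_3,x_1'$. Then the frieze is not unitary.
\end{lemma}

\begin{proof}
The generators of positive degree are $x_1,x_3'$ and those of negative degree are $x_3,x_1'$. So no homogeneous element of non-zero degree is mapped to a unit. Every cluster contains such an element, because $x_1$ is a Laurent polynomial in that cluster.
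\end{proof}

\subsection{Non-unitary friezes}

\begin{proposition}\label{prop small}
Every imaginary quadratic order $R$ of discriminant $D\ge-20$ admits a non-degenerate frieze of type $\At_{2,2}$ or $\At_{4,4}$ that is not unitary.
\end{proposition}

\begin{proof}
Suppose first that $D\ne-15$. Take $t\in R$ with $t\bar t=N$ and integers $a,a'$ from the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
D&t&N&(a,a')&k\\\hline
-4,\ -7,\ -8&1+i,\ \frac{1+\sqrt{-7}}2,\ \sqrt{-2}&2&(1,1)&6\\
-3,\ -11,\ -12&\sqrt{-3},\ \frac{1+\sqrt{-11}}2,\ \sqrt{-3}&3&(1,2)&4\\
-16,\ -19,\ -20&1+2i,\ \frac{1+\sqrt{-19}}2,\ \sqrt{-5}&5&(2,2)&3
\end{array}
\]
Let $(x_1,x_2,x_3,x_4)=(t,a,\bar t,a')$. Since $1+aa'=N$, we have $x_1'=\bar t$ and $x_3'=t$. Moreover $a$ and $a'$ divide $1+N$. So we obtain a frieze with values in $R$, and it is not unitary by Lemma \ref{lem grading}. By homogeneity, its values differ from those of the positive real frieze $(\sqrt N,a,\sqrt N,a')$ by powers of $t/\sqrt N$, so it is non-zero. The last column, computed from (\ref{eq trace}), shows that it is non-degenerate.

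Now let $D=-15$, $s=\sqrt{-15}$ and $\omega=(1+s)/2$, so that $\omega\bar\omega=4$. In type $\At_{4,4}$ take
\[(x_1,\dots,x_8)=(s,\,-\omega^2,\,-s,\,4,\,s,\,-\bar\omega^2,\,-s,\,4).\]
For even $n$ we have $x_nx_n'=16$, so $x_n'\in R$ and $|x_n|=|x_n'|=4$. For odd $n$ we have $x_nx_n'=15\pm2s$, which is divisible by $s$. So the frieze has values in $R$. Formula (\ref{eq quiddity}) gives
\[(c_1,\dots,c_8)=(-\omega,\ \bar\omega,\ -\bar\omega,\ \omega,\ \bar\omega,\ -\omega,\ \omega,\ -\bar\omega),\]
and therefore
\[k=c_2c_4c_6c_8-(c_2+c_6)(c_4+c_8)+2=16-15+2=3.\]
Since all $|c_n|=2$, the absolute values along any fan form a convex sequence. A peripheral fan starts with $0,1$, so no peripheral arc has value zero. By (\ref{eq fan}), each bridging fan contains three consecutive absolute values $4,\sqrt{15},4$. So every bridging arc has absolute value at least $\sqrt{15}$. The frieze is thus non-degenerate. It is not unitary, because every triangulation contains a bridging arc.
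\end{proof}

\begin{proposition}\label{prop units}
Let $R\subset\overline\QQ$ be a ring that is not a field and has a unit $\varepsilon$ of infinite order. Then $R$ admits a non-degenerate frieze of type $\At_{2,2}$ that is not unitary.
\end{proposition}

\begin{proof}
Since $R$ is not a field, some prime number $\ell$ is not a unit of $R$. The ring $\ZZ[\varepsilon^{\pm1}]/(\ell^2)$ is finite, so after passing to a power we have $\varepsilon\equiv1\pmod{\ell^2}$. By Kronecker's theorem, $\QQ(\varepsilon)$ has an absolute value, possibly non-archimedean, with $|\varepsilon|>1$. Passing to a further power, we can make $|\varepsilon|$ as large as we wish.

Let $(x_1,x_2,x_3,x_4)=(\ell,1,\ell,-\varepsilon)$. Then $x_1'=x_3'=(1-\varepsilon)/\ell\in\ell R$ and $x_2',x_4'\in R$. This defines a frieze with values in $R$, which is not unitary by Lemma \ref{lem grading}. For large $|\varepsilon|$, the four peripheral values $c_n$ are non-zero and (\ref{eq trace}) gives $|k|\ge4$. In particular $k$ is not a sum of two roots of unity.

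It remains to show that no bridging variable has value zero. These variables arise in pairs, by mutating alternately at $\{1,3\}$ and $\{2,4\}$. Let $X_n$, $n\in\ZZ$, be the products of the successive pairs, with $X_0=x_1x_3$ and $X_1=x_2x_4$. The exchange relations and (\ref{eq trace}) give the identities
\[X_{n-1}X_{n+1}=(1+X_n)^2,\qquad X_{n-1}+X_{n+1}=kX_n-2.\]
We have $X_0=\ell^2$ and $X_1=-\varepsilon$. By the first identity, $X_{-1}$ is non-zero and tends to $0$ as $|\varepsilon|\to\infty$, while $X_{-2}\to\ell^{-2}$ and $|X_{-3}|\to\infty$. By the second identity, $|X_n|\ge\max(1,|X_{n\mp1}|)$ implies $|X_{n\pm1}|\ge|X_n|$. So for large $|\varepsilon|$ the sequences $|X_1|,|X_2|,\dots$ and $|X_{-3}|,|X_{-4}|,\dots$ are non-decreasing, and no $X_n$ vanishes.
\end{proof}

\subsection{Main result in type $\At$}

\begin{proof}[Proof of Theorem \ref{thm A}]
Assume (b) and let $\calf$ be a non-degenerate frieze on the annulus. The two sides of the strip $\widetilde\Sigma$ are mapped into components $\calc$ and $\calc'$ of $\calg$. If $R=\ZZ$, then $\calg$ is connected and $\calc=\calc'$. Otherwise, note that $\calc$ and $\calc'$ are infinite sets invariant under the monodromy of the core curve, which is loxodromic. Its attracting fixed point therefore lies in the closure of both. Since $\kappa>1$, Lemma \ref{lem separation} forces $\calc=\calc'$.

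Thus $\calf$ is unitary by Proposition \ref{prop criterion}. The same proposition shows that non-zero unitary friezes are non-degenerate. This proves (a) and the last statement of the theorem.

Now assume (a). By Proposition \ref{prop units}, all units of $R$ are roots of unity. There are only finitely many of them, since $\ZZ[\zeta]$ has units of infinite order when $\zeta$ has order greater than $6$. A subring of $\overline\QQ$ with finitely many units is $\ZZ$ or an imaginary quadratic order \cite[Theorem 2.1]{CHP}. In the second case $D<-20$ by Proposition \ref{prop small}.
\end{proof}

\section{Friezes of surface type}\label{sect 5}

\subsection{Large discriminants}
On a general surface, the boundary components of $\widetilde\Sigma$ can land in different components of $\calg$. Using a pleated surface in the sense of Thurston \cite{Th}, we show that this requires a large area.

\begin{proposition}\label{prop area}
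Let $R$ be an imaginary quadratic order with $D<-20$, and let $\calf\colon\cala(\Sigma)\to R$ be non-degenerate. If the $v_P$ do not all lie in one component of $\calg$, then $\sqrt{|D|}<16(4g+3b-3)$.
\end{proposition}

\begin{proof}
The hypothesis implies that $\Sigma$ is not a disk. At each boundary component with more than one marked point, cut off the polygon bounded by a loop around that component. The remaining surface $\Sigma_0$ has one marked point on each boundary component, so a triangulation of it has $n=4g+3b-4$ triangles. Let $S$ be $\Sigma_0$ with its marked points removed. The points $v_P$ coming from $\Sigma_0$ still meet at least two components of $\calg$.

The three vertices of a lifted triangle give three distinct points of $\PP^1(\CC)$, which span an ideal triangle in $\HH^3$. We obtain a $\rho$-equivariant map $f\colon\widetilde S\to\HH^3$ that sends each triangle homeomorphically onto its ideal triangle. Pulling back the metric makes $S$ a hyperbolic surface of area $\pi n$, and $f$ preserves the lengths of paths.

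For a component $\calc$ of $\calg$, let $K(\calc)\subset\HH^3$ be the convex hull of its closure. By Lemma \ref{lem separation}, distinct hulls are at distance at least $2r_0$, where $r_0=\log\kappa$. So their open $r_0$-neighborhoods are disjoint.

Let $G(x)$ be the distance from $f(x)$ to the union of all hulls. This function descends to a $1$-Lipschitz function on $S$. It vanishes on $\partial S$, since the ends of a lifted boundary edge lie in the same component. It also vanishes near the marked points, since $K(\calc_\infty)$ contains the convex hull of $R\cup\{\infty\}$ and hence a horoball at $\infty$.

For small $\delta>0$, choose a smooth function $G_\delta$ on $S$ with $|G_\delta-G|<\delta$ and $|\nabla G_\delta|\le1+\delta$. Let $r\in(2\delta,r_0-2\delta)$ be a regular value. The level set $Z_r=G_\delta^{-1}(r)$ is a finite disjoint union of simple closed curves in the interior of $S$.

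We claim that one of these curves is not contractible. Otherwise they bound disks. The complement of these disks contains $\partial S$, has connected preimage in $\widetilde S$, and satisfies $G<r_0$. So $f$ maps this preimage into the $r_0$-neighborhood of a single hull. Then all $v_P$ lie in one component, a contradiction.

Let $\alpha\subset Z_r$ be non-contractible. A lift of $\alpha$ is mapped into the $r_0$-neighborhood of a single hull $K(\calc)$, so the corresponding monodromy $M$ preserves $\calc$. As $M$ is loxodromic, both its fixed points lie in the closure of $\calc$, and its axis lies in $K(\calc)$. The image of the lift therefore stays at distance at least $r-\delta$ from the axis. Projecting to the axis gives
\[\operatorname{length}(\alpha)\ge2\log|\lambda|\cdot\cosh(r-\delta),\]
where $\lambda$ is the eigenvalue of $M$ with $|\lambda|>1$. If $k_\alpha$ is real, then $|k_\alpha|\ge3$. If not, then $|\lambda|-|\lambda|^{-1}\ge|\im k_\alpha|\ge H>\sqrt5$. In both cases $|\lambda|\ge(3+\sqrt5)/2$, so $2\log|\lambda|>1.9$.

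By Sard's theorem and the coarea formula,
\[(1+\delta)\pi n\ge\int_{2\delta}^{r_0-2\delta}1.9\cosh(r-\delta)\,dr.\]
Letting $\delta\to0$, we get $\pi n\ge1.9\sinh r_0>0.95(\kappa-1)$. Hence $\kappa<1+3.31n$, and $\sqrt{|D|}=14\kappa/3<16(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}\,\textup{(1)}]
We have $\sqrt{|D|}\ge64(g+b)>16(4g+3b-3)$, and in particular $D<-20$. The statement now follows from Propositions \ref{prop area} and \ref{prop criterion}.
\end{proof}

\subsection{Large surfaces}
Non-unitary integral friezes are obtained in \cite{FT} by rescaling a unitary frieze at punctures. We rescale at the boundary points instead, alternately up and down.

\begin{proof}[Proof of Theorem \ref{thm B}\,\textup{(2)}]
The norm form of $R$ represents infinitely many primes \cite[Theorem 9.12]{Cox}. Choose $t\in R$ such that $N=t\bar t$ is an odd prime. For $R=\ZZ[\sqrt{-N}]$ take $t=\sqrt{-N}$.

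Color a reduced fraction $a/d\in\PP^1(\QQ)$ white if $N$ divides $d$, and black otherwise. The determinant of two white vertices is divisible by $N$, so they are never adjacent. Among the successive neighbors of a black vertex, every $N$-th one is white. Cut the Farey tessellation of $\HH^2$ along all edges with ends of different colors, and let $\Omega$ be one of the pieces. It is simply connected, it contains at least two triangles, and it has only finitely many triangles at each vertex.

The image of $\Gamma_0(N)\cap\Gamma(2)$ in $\PSL_2(\ZZ)$ is torsion-free, preserves the colors, and has $2(N+1)$ orbits of triangles. The quotient of $\Omega$ by its stabilizer in this group is thus an unpunctured surface $\Sigma$ with at most $2(N+1)$ triangles. Hence $4g+3b-4\le2(N+1)$, which implies $g+b\le4N$.

Let $\calf_0$ be the positive frieze on $\Sigma$ with value $1$ on the Farey edges. Its vectors $v_P$ represent the vertices of $\Omega$. Multiply $v_P$ by $t^{1/2}$ if $P$ is black and by $t^{-1/2}$ if $P$ is white. This gives a non-zero frieze $\calf$ with
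\[\calf(\gamma)=\begin{cases}t\,\calf_0(\gamma)&\text{if both ends of $\gamma$ are black,}\\ \calf_0(\gamma)&\text{if the ends have different colors,}\\ \bar t\,\calf_0(\gamma)/N&\text{if both ends are white.}\end{cases}\]
The boundary values are still $1$, and all values lie in $R$. The monodromy is unchanged, so $\calf$ is non-degenerate. Any triangle has a side whose ends have the same color, and the value of this side is divisible by $t$ or by $\bar t$. So $\calf$ is not unitary.
\end{proof}

\section{Friezes in the first quadrant}\label{sect 6}

We use the arguments of the values as a subadditive function. Subadditive functions built from logarithms of frieze entries appear in \cite{ARS}.

\subsection{Existence of a real arc}
In this subsection $\calf$ is a Ptolemy function that is positive on the boundary segments and satisfies $\theta(e)=\arg\calf(e)\in[0,\pi/2]$ for all edges $e$.

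If two opposite sides of a quadrilateral are boundary segments, its Ptolemy relation reads $\calf(e)\calf(e')=\calf(a)\calf(a')+\beta$ with $\beta>0$. Adding $\beta$ to a number in the closed upper half-plane does not increase its argument. Hence
\begin{equation}\label{eq sub}
\theta(e)+\theta(e')\le\theta(a)+\theta(a'),
\end{equation}
with equality only if these four arguments are all $0$ or all $\pi/2$.

\begin{lemma}\label{lem positive trace}
If some arc crosses the simple closed curve $\alpha$ exactly once, then $k_\alpha$ is real and positive.
\end{lemma}

\begin{proof}
In (\ref{eq twist}), let $\theta_-$ and $\theta_+$ be the infimum and the supremum of the $\theta(\gamma_n)$. The left hand side is non-zero, and its argument lies in $[\theta_-,\theta_+]$. So $\theta_--\theta(\gamma_n)\le\arg k_\alpha\le\theta_+-\theta(\gamma_n)$ for all $n$, which gives $\arg k_\alpha=0$.
\end{proof}

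\begin{lemma}\label{lem real arc}
If $\Sigma$ has at least one arc, then it has an arc $\gamma$ with $\theta(\gamma)=0$.
\end{lemma}

\begin{proof}
We use repeatedly that a concave function on $\ZZ$ which is bounded below is constant.

\smallskip
\emph{Case 1. $\Sigma$ is a disk with $n\ge4$ marked points.} Put $s_r=\sum_{i\in\ZZ/n}\theta(i,i+r)$. Summing (\ref{eq sub}) over the quadrilaterals with vertices $i,i+1,i+r,i+r+1$ gives $2s_r\le s_{r-1}+s_{r+1}$ for $2\le r\le n-2$. Since $s_1=s_{n-1}=0$, all $s_r$ vanish.

\smallskip
\emph{Case 2. $\Sigma$ is an annulus.} We use the notation of Section \ref{sect 2.3}, where the constant $1$ in (\ref{eq mesh}) is now replaced by a positive number. Put $y_n=m(np,0)$. Summing (\ref{eq sub}) over the relations (\ref{eq mesh}) with $np\le i<(n+1)p$ and $0\le j<q$ gives
\[\arg y_{n-1}+\arg y_{n+1}\le2\arg y_n.\]
So $\arg y_n$ is constant, and all these instances of (\ref{eq sub}) are equalities. Therefore $\theta$ is identically $0$ or identically $\pi/2$ on the bridging arcs.

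In the second case, (\ref{eq mesh}) gives $|m(i+1,j)\,m(i,j+1)|<|m(i,j)\,m(i+1,j+1)|$. Multiplying over the same range yields $|y_{n-1}y_{n+1}|<|y_n|^2$. By (\ref{eq twist}), the positive number $|y_n|^2-|y_{n-1}y_{n+1}|$ does not depend on $n$. So $\log|y_n|$ is strictly concave and bounded below, a contradiction.

\smallskip
\emph{Case 3. $\Sigma$ is neither a disk nor an annulus.} Let $B$ be a boundary component, with marked points $P_i$, $i\in\ZZ/p$. Choose a simple loop based at $P_0$ as follows. If $g>0$, take it non-separating. If $g=0$, let it divide the other boundary components into two non-empty sets. A neighborhood of the union of $B$ and this loop is a pair of pants bounded by $B$ and two curves $\alpha,\alpha'$. Each of $\alpha,\alpha'$ is non-separating or has marked points on both sides. So each is crossed exactly once by some arc, and $k_\alpha,k_{\alpha'}>0$ by Lemma \ref{lem positive trace}.

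Sliding the two ends of the loop along $B$ produces arcs $(i,j)$ from $P_i$ to $P_j$, for all integers $i,j$ with $0\le j-i\le p$. Here $(i,i)$ is a loop around $\alpha$ and $(i,i+p)$ is a loop around $\alpha'$. For $0<j-i<p$, inequality (\ref{eq sub}) gives
\[\theta(i,j)+\theta(i+1,j+1)\le\theta(i+1,j)+\theta(i,j+1).\]
By (\ref{eq digon}), we have $\calf(i,i)\,\calf(i+1,i+1)=y^2+k_\alpha\beta y+\beta^2$ with $y=\calf(i,i+1)$ and $\beta>0$. The same holds for $\alpha'$. Hence
\begin{align*}
\theta(i,i)+\theta(i+1,i+1)&\le2\theta(i,i+1),\\
\theta(i,i+p)+\theta(i+1,i+p+1)&\le2\theta(i+1,i+p),
\end{align*}
and each of these two inequalities is strict unless its right hand side is $0$.

Let $s_n$ be the sum of the $\theta(i,j)$ with $i+j=n$, where the terms with $j-i\in\{0,p\}$ have weight $1/2$. Adding the inequalities above with the same weights gives $s_{n-1}+s_{n+1}\le2s_n$. So $s_n$ is constant, all the inequalities are equalities, and $\theta(i,i+1)=0$.
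\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
We show, by induction on the number of arcs in a triangulation, that every Ptolemy function as in this subsection is positive. There is nothing to prove for a triangle. Otherwise cut $\Sigma$ along the arc of Lemma \ref{lem real arc}. The pieces have positive boundary values, so $\calf$ is positive on them by induction. Thus $\calf$ is positive on a triangulation of $\Sigma$, and by the Ptolemy relations on all arcs.

If the values of the frieze lie in an imaginary quadratic order, then they are positive integers. The frieze is then unitary by \cite{FT}, or by Proposition \ref{prop criterion} with $R=\ZZ$.
\end{proof}

\subsection{Further questions}
Let $D(n)$ be the largest value of $|D|$ for which some unpunctured surface with $g+b\le n$ carries a non-degenerate frieze that is not unitary over the order of discriminant $D$. By Theorem \ref{thm B}, $D(n)$ grows at least linearly and at most quadratically, and its true order of growth remains open. We have also not classified the non-unitary friezes of type $\At$ over the ten orders with $D\ge-20$.

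\end{document}
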